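\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Open problem}
\DeclareMathOperator{\fun}{fun}
\DeclareMathOperator{\cwd}{cwd}

\title{Short proofs of bounded functionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has functionality at most $m$ if each of its induced subgraphs has a vertex whose adjacencies are determined by those of at most $m$ other vertices. Alecu, Atminas and Lozin proved that bounded clique-width implies bounded functionality, and that functionality stays bounded in several classes of unbounded clique-width and degeneracy. The hardest case, settled by a structural analysis, is the bound $462$ for line graphs of $3$-uniform hypergraphs. We replace this analysis by a dimension count and an average. The new proof gives the bound $k\binom{2k-1}{k}$ for line graphs of $k$-uniform hypergraphs for every $k$, which is $6$ for $k=2$ and $30$ for $k=3$. We also give short proofs for unit interval graphs and permutation graphs, lowering the bound for the latter from $8$ to $6$.
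\end{abstract}

\section{Introduction}

Consider a finite simple graph $G$, and write $A(x,y)=1$ if the vertices $x$ and $y$ are adjacent and $A(x,y)=0$ if they are not. A vertex $y$ is a {\it function} of a set $F\subseteq V(G)-\{y\}$ if one and the same Boolean function computes $A(y,z)$ from the values $A(x,z)$, $x\in F$, for all vertices $z\notin F\cup\{y\}$. The smallest size of such a set is denoted $\fun(y)$. The {\it functionality} $\fun(G)$ is the least $m$ such that every non-empty induced subgraph of $G$ has a vertex that is a function of at most $m$ vertices in that subgraph.

This parameter is implicit in \cite{ACLZ} and was defined by Alecu, Atminas and Lozin \cite{AAL}. It never exceeds degeneracy, since each vertex is a function of its neighbours. The central result of \cite{AAL} is that functionality also generalizes clique-width, and reaches well beyond both parameters. It consists of the following bounds:
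\begin{itemize}
\item[(a)] $\fun(G)\le 2\cwd(G)-1$ for every graph $G$, where $\cwd$ denotes clique-width;
\item[(b)] $\fun(G)\le 2$ for unit interval graphs;
\item[(c)] $\fun(G)\le 8$ for permutation graphs;
\item[(d)] $\fun(G)\le 6$ for line graphs;
\item[(e)] $\fun(G)\le 462$ for line graphs of $3$-uniform hypergraphs.
\end{itemize}
The classes in (b)--(e) contain all complete graphs, so their degeneracy is unbounded. Their clique-width was already known to be unbounded \cite{GR,GW}.

By far the longest proof is that of (e). It takes three lemmas, three observations and a corollary, and splits according to whether some pair of points lies in at least $32$ hyperedges. If there is such a pair, the proof finds one of three configurations (a ``fly'', a ``windmill'' or a ``broken windmill'') and treats each separately. The case of $k$-uniform hypergraphs with $k>3$ is left open in \cite{AAL}. Later work deals with interval and box intersection graphs \cite{DLMSZ}, and with extremal and random graphs \cite{DFOPSV,SZZ}. We know of no other proof of (e) and of no bound for $k>3$.

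Our main contribution, presented in Section~\ref{sec:line}, is one short argument that proves (d), proves (e) with $30$ in place of $462$, and works unchanged for all $k$. It needs no thresholds and no configurations, because a hyperedge of small functionality is found by averaging.

Three ingredients of this argument come from earlier work. The Boolean function is a disjunction of conjunctions, at most one for each point of a hyperedge, as in the proof of (d) in \cite{AAL}. Intersection of sets is detected by a resultant, as in Blokhuis's proof \cite{Blokhuis} of the set-pair theorem of Bollob\'as \cite{Bollobas}. Replacing a family of sets by a subfamily with the same linear span is the method of representative families \cite{Lovasz,Marx}.

Section~\ref{sec:other} covers the remaining bounds. For (a) we only restate the original argument, which is already short. For (b) and (c) we shorten the original arguments, and in (c) the constant drops to $6$. None of our proofs relies on a cited result. Section~\ref{sec:conclusion} contains two open problems. We finish this section by fixing some terminology.

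The {\it closed neighbourhood} $N[x]$ consists of $x$ and its neighbours. A class of graphs is {\it hereditary} if it contains all induced subgraphs of its members. Every class considered below is hereditary, so to bound its functionality by $m$ it is enough to find one vertex $y$ with $\fun(y)\le m$ in each of its non-empty graphs.

\section{Line graphs of uniform hypergraphs}
\label{sec:line}

A {\it $k$-uniform hypergraph} $(V,\mathcal S)$ consists of a finite set $V$ of {\it points} and a family $\mathcal S$ of $k$-element subsets of $V$, called {\it hyperedges}. Its {\it line graph}, or intersection graph, has vertex set $\mathcal S$, and two distinct hyperedges are adjacent when they {\it meet}, that is, share a point. For $k=2$ this is the usual line graph. We write $\mathcal S_v$ for the set of hyperedges containing a point $v$.

\begin{theorem}\label{thm:main}
For every $k\ge1$, line graphs of $k$-uniform hypergraphs have functionality at most $k\binom{2k-1}{k}$. In particular, the functionality is at most $6$ for $k=2$ and at most $30$ for $k=3$.
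\end{theorem}

\begin{proof}
Let $(V,\mathcal S)$ be a $k$-uniform hypergraph with $\mathcal S\ne\emptyset$, and put $D=\binom{2k-1}{k}$. Regard the points as distinct real numbers, and assign to each hyperedge $s$ the polynomial
$$
p_s(x_1,\ldots,x_k)=\prod_{a\in s}\ \prod_{i=1}^k (x_i-a).
$$
It vanishes at the $k$ points of a hyperedge $t$, listed in any order, if and only if $t$ meets $s$. Hence, for any $F\subseteq\mathcal S$:
\begin{itemize}
\item[$(*)$] if $p_s$ is a linear combination of the polynomials $p_e$, $e\in F$, then every hyperedge that meets all members of $F$ also meets $s$.
\end{itemize}

{\it Step} 1: Fix a point $v$, and let $W$ be the span of the polynomials $p_s$, $s\in\mathcal S_v$. Each of them equals $\prod_i(x_i-v)$ times a symmetric polynomial of degree at most $k-1$ in each variable. Such a symmetric polynomial is specified by one coefficient for each multiset of $k$ exponents from $\{0,\ldots,k-1\}$. There are $D$ such multisets, so $\dim W\le D$.

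Call $s\in\mathcal S_v$ {\it essential at $v$} if $p_s$ is not a linear combination of the $p_e$ with $e\in\mathcal S_v-\{s\}$. Let $c$ be the number of hyperedges essential at $v$. Their polynomials are linearly independent, so $c\le D$. For each $s\in\mathcal S_v$ we define a set $F(s,v)\subseteq\mathcal S_v-\{s\}$.
\begin{itemize}
\item If $s$ is essential at $v$, let $F(s,v)=\mathcal S_v-\{s\}$.
\item Otherwise, choose a basis of $W$ among the $p_e$ with $e\in\mathcal S_v-\{s\}$, expand $p_s$ in it, and let $F(s,v)$ consist of the hyperedges with non-zero coefficients. None of the $c$ essential polynomials is a combination of the others, so all of them belong to the basis and all of them get coefficient zero. Thus $|F(s,v)|\le D-c$.
\end{itemize}
Adding up the sizes of the sets of both kinds gives
\begin{equation}\label{eq:point}
\sum_{s\in\mathcal S_v}|F(s,v)|\ \le\ c\,|\mathcal S_v|+|\mathcal S_v|\,(D-c)\ =\ D\,|\mathcal S_v|.
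\end{equation}

{\it Step} 2: Each hyperedge $s$ is a function of $F(s)=\bigcup_{v\in s}F(s,v)$. More precisely, a hyperedge $t\notin F(s)\cup\{s\}$ meets $s$ if and only if there is a point $v\in s$ such that $s$ is not essential at $v$ and $t$ meets all members of $F(s,v)$. The ``if'' part is $(*)$. For the converse, take $v\in s\cap t$. Then $s$ is not essential at $v$, since otherwise $t\in F(s,v)$, and $t$ meets all members of $F(s,v)$ at $v$.

By (\ref{eq:point}), it follows that
$$
\sum_{s\in\mathcal S}\fun(s)\ \le\ \sum_{v\in V}\ \sum_{s\in\mathcal S_v}|F(s,v)|\ \le\ D\sum_{v\in V}|\mathcal S_v|\ =\ kD\,|\mathcal S|.
$$
Therefore some hyperedge $s$ has $\fun(s)\le kD$.
\end{proof}

The theorem extends to hyperedges of size at most $k$, because filling up each small hyperedge with new points of its own does not change the line graph.

\section{Other graphs of small functionality}
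\label{sec:other}

Theorem~\ref{thm:main} establishes (d) and (e). We now prove (a), (b) and (c).

\subsection{Graphs of bounded clique-width}

A {\it $k$-expression} builds a graph with vertex labels in $\{1,\ldots,k\}$. Its operations are creating a labelled vertex, taking the disjoint union of two graphs, joining all vertices of one label to all vertices of another, and replacing one label by another throughout. The {\it clique-width} $\cwd(G)$ is the least $k$ for which $G$ has a $k$-expression. Erasing vertices from an expression shows that the graphs of clique-width at most $k$ form a hereditary class. The following proof is that of \cite{AAL} in condensed form, and is included for completeness.

\begin{theorem}
Every graph $G$ satisfies $\fun(G)\le 2\cwd(G)-1$.
\end{theorem}

\begin{proof}
Take a $k$-expression for $G$. We may assume that $G$ has more than $k$ vertices, since any vertex is a function of all the others. Let $X$ be the vertex set of a smallest subexpression with more than $k$ vertices. This subexpression is a union of two with at most $k$ vertices each, so $|X|\le 2k$. Two vertices $x,y\in X$ share a label at this stage, and all later operations treat them alike. Hence $A(x,z)=A(y,z)$ for every $z\notin X$, and $x$ is a function of $X-\{x\}$.
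\end{proof}

\subsection{Unit interval graphs}

In a {\it unit interval graph}, the vertices correspond to intervals of length $1$ on a line, and adjacency means intersection. As in \cite{AAL}, we look for two consecutive intervals with almost the same neighbours. An extremal choice replaces the double counting used there.

\begin{theorem}
Every unit interval graph has functionality at most $2$.
\end{theorem}

\begin{proof}
List the intervals from left to right as $v_1,\ldots,v_n$. Then $N[v_i]=\{v_{l(i)},\ldots,v_{r(i)}\}$ for some non-decreasing functions $l$ and $r$. If $v_1$ is isolated, then $\fun(v_1)=0$. Otherwise $l(1)=l(2)$, so there is a largest $i$ with $l(i)=l(i+1)$.

Put $j=r(i)+1>i$. If $r(i+1)>j$, then $v_j$ and $v_{j+1}$ lie in $N[v_{i+1}]$ but not in $N[v_i]$. This gives $l(j)=l(j+1)=i+1$, contrary to the choice of $i$. Thus $N[v_i]$ and $N[v_{i+1}]$ differ in at most one vertex, and $v_i$ is a function of $v_{i+1}$ together with that vertex, if there is one.
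\end{proof}

\subsection{Permutation graphs}

The vertices of a {\it permutation graph} are points in the plane, no two on a horizontal or vertical line, and two points are adjacent when one lies above and to the left of the other. We keep the four-variable formula of \cite{AAL}, and find a suitable point by marking extreme points in stripes, much as in the treatment of interval graphs in \cite{DLMSZ}. The new step is to substitute constants into the formula at the boundary. This removes the separate treatment of small graphs and allows stripes of four points instead of five.

\begin{theorem}
Every permutation graph has functionality at most $6$.
\end{theorem}

\begin{proof}
Let there be $4m+q$ points, where $1\le q\le4$. Split them from left to right into {\it columns}, the first of size $q$ and the others of size $4$. Split them in the same way from bottom to top into {\it rows}. Mark the bottom and top points of every column but the first, and the leftmost and rightmost points of every row but the first. At most $4m$ points are marked, so some point $x$ is not. Let $C$ and $R$ be its column and row. We show that $x$ is a function of $(C\cup R)-\{x\}$, which has at most $6$ points.

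Let $z\notin C\cup R$. Denote by $z_b,z_t\in\{0,1\}$ its adjacencies to the bottom and top points of $C$, except that we put $z_b=0$, $z_t=1$ if $C$ is the first column. Denote by $z_l,z_r$ its adjacencies to the leftmost and rightmost points of $R$, except that we put $z_l=0$, $z_r=1$ if $R$ is the first row. The points consulted here are marked, and so differ from $x$.

The point $z$ lies to the left or to the right of the whole of $C$, and necessarily to the right if $C$ is the first column. Likewise, it lies below or above the whole of $R$, and necessarily above if $R$ is the first row. This leaves the following possibilities.
\begin{center}
\begin{tabular}{l|c|c}
position of $z$ relative to $x$ & $A(x,z)$ & forced values\\ \hline
above and to the left & $1$ & $z_b=z_r=1$\\
below and to the right & $1$ & $z_t=z_l=1$\\
above and to the right & $0$ & $z_b=z_l=0$\\
below and to the left & $0$ & $z_t=z_r=0$
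\end{tabular}
\end{center}
In each of them $A(x,z)=z_bz_r\vee z_tz_l$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Let $g(k)$ be the largest functionality of the line graph of a $k$-uniform hypergraph. By Theorem~\ref{thm:main}, $g(k)$ is finite and less than $k4^k$. In the other direction, the incidence graph of a projective plane of order $k-1$ is $k$-regular and has functionality exactly $k$ \cite{DFOPSV}. Representing each of its vertices by the set of incident edges shows that $g(k)\ge k$ whenever $k-1$ is a prime power.

\begin{problem}
Is $g(k)$ bounded by a polynomial in $k$?
\end{problem}

We have no reason to believe that the bound $30$ is attained.

\begin{problem}
What is the exact value of $g(3)$?
\end{problem}

\end{document}
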